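\documentclass{amsart}
\usepackage{amsmath,amssymb,amsbsy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}

\theoremstyle{definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\boldsymbol{#1}}
\newcommand{\pt}[1]{\mathbf{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\TC}[3]{\mathrm{C}(#1,#2;#3)}
\newcommand{\prectype}[1]{\stackrel{#1}{\prec}}
\newcommand{\SSRad}[1]{\mathrm{Rad}_u(#1)}
\newcommand{\Rad}[1]{\mathrm{Rad}(#1)}

\title[The residual bound for finitely decidable varieties]%
{A short proof of the residual bound for finitely decidable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

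\begin{abstract}
McKenzie and Smedberg proved that if the finite members of a finitely generated variety have a decidable first-order theory, then the subdirectly irreducible members have bounded finite size. We give a shorter proof from the same earlier results. It uses two interpretations of graphs, both in subpowers, where the original uses six interpretations. Their two structure theorems on the strongly solvable radical are recovered along the way.
\end{abstract}

\maketitle

A variety whose finite members have a decidable theory cannot encode all finite graphs, and this limits how its algebras can be built. One such limit concerns size: if the variety is finitely generated, its subdirectly irreducible algebras are finite and finite in number.

For congruence modular varieties this is a theorem of Jeong \cite{Jeong}. The general case is due to McKenzie and Smedberg \cite{MS} (see also \cite{Smedberg}), and theirs is the only proof known to us. Most of it deals with monoliths of unary type, through six semantic interpretations, the two longest of which take place in quotients of subpowers.

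We replace these by two short constructions. In the first, a failure of the term condition makes the coordinates of a subpower definable, and a graph is written into a unary cover at the \emph{top} of the offending congruence. Since nothing is encoded in the monolith, there is no need to study how that congruence acts on it; twin groups, coherence and Mar\'oti's Lemma drop out. In the second, edges are recognized by \emph{counting} the solutions of a formula. This supplies what is needed for an argument in the style of J\'onsson's Lemma, which bounds the index of the centralizer of the monolith. Every result on decidability that we assume predates \cite{MS} and is assumed there as well.

Section \ref{sec:prelim} collects the background and states the three theorems. Section \ref{sec:interp} contains both interpretations and the proof of Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:SA}, and the residual bound, Theorem \ref{thm:C}, in Section \ref{sec:bound}.

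\section{Background and preliminaries}\label{sec:prelim}

\subsection{Algebraic and logical conventions}

Languages are finite. A variety is \emph{finitely decidable} if the set of first-order sentences true in all its finite members is computable. Throughout the paper, \(\var V\) is a locally finite, finitely decidable variety, and \(\alg F_{\var V}(k)\) is its free algebra on \(k\) generators.

The equality relation is written \(\bot\), and tuples are compared entry by entry. An algebra is \emph{subdirectly irreducible} if it has a least congruence different from \(\bot\), its \emph{monolith}. A variety has a \emph{finite residual bound} if some integer bounds the cardinalities of all its subdirectly irreducible members.

We use congruence generation mostly in the following form.

\begin{fact}\label{fact:sep}
Let \(a\equiv_\beta b\), and let \(\chi\) be a function defined on a \(\beta\)-class \(C\). Suppose that \(c,d\in C\), that \(\chi(c)\ne\chi(d)\), and that \(\pair cd\) lies in the congruence generated by \(\pair ab\). Then some unary polynomial \(f\) maps \(a/\beta\) into \(C\) and satisfies \(\chi(f(a))\neq\chi(f(b))\).
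\end{fact}

\begin{proof}
There is a chain from \(c\) to \(d\) whose links have the form \(\{f(a),f(b)\}\). It stays inside \(C\), and \(\chi\) changes along one of its links.
\end{proof}

\subsection{Term conditions and tame congruence theory}

For congruences \(\alpha,\beta,\gamma\), the \emph{term condition} \(\TC\alpha\beta\gamma\) says that
\[ t(\vec a,\vec b)\equiv_\gamma t(\vec a,\vec b')\quad\Longrightarrow\quad t(\vec a',\vec b)\equiv_\gamma t(\vec a',\vec b') \]
for all polynomials \(t\), all \(\vec a\equiv_\alpha\vec a'\) and all \(\vec b\equiv_\beta\vec b'\). The entries of \(\vec a\) can be changed one at a time, so any failure has a witness in which \(\vec a\) is a single element. Note that \(\TC\alpha\beta{\alpha\wedge\beta}\) always holds.

The \emph{centralizer} of \(\beta\) is the largest congruence \(\alpha\) with \(\TC\alpha\beta\bot\). It consists of the pairs \(\pair a{a'}\) such that
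\[ t(a,\vec b)=t(a,\vec b')\iff t(a',\vec b)=t(a',\vec b') \]
for all polynomials \(t\) and all \(\vec b\equiv_\beta\vec b'\).

For \(\gamma\le\beta\), we call \(\beta\) \emph{abelian} over \(\gamma\) if \(\TC\beta\beta\gamma\). It is \emph{strongly abelian} over \(\gamma\) if it satisfies the \emph{strong term condition}
\[ t(\vec a,\vec b)\equiv_\gamma t(\vec a',\vec b')\quad\Longrightarrow\quad t(\vec a,\vec b'')\equiv_\gamma t(\vec a',\vec b'') \]
for all polynomials \(t\), all \(\vec a\equiv_\beta\vec a'\) and all \(\vec b\equiv_\beta\vec b'\equiv_\beta\vec b''\). The second property implies the first. When \(\gamma=\bot\) we do not mention it.

Hobby and McKenzie \cite{HM} attach to each cover \(\alpha\prec\beta\) in the congruence lattice of a finite algebra a family of \emph{\((\alpha,\beta)\)-minimal sets} and a \emph{type} \(i\in\{1,\dots,5\}\); we write \(\alpha\prectype i\beta\). Types 1, 2 and 3 are called unary, affine and boolean. A congruence is \emph{strongly solvable} if all covers below it have type 1, and \emph{solvable} if they all have type 1 or 2.

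\begin{fact}[{\cite[Chapters 2, 5 and 7]{HM}}]\label{fact:TCT}
Let \(\alg A\) be finite, let \(\alpha\prec\beta\), and let \(U\) be \((\alpha,\beta)\)-minimal.
\begin{enumerate}
\item\label{tct:min} \(U=e(A)\) for a unary polynomial \(e=e\circ e\). Every pair in \(\beta\setminus\alpha\) is carried to a pair in \(\beta\setminus\alpha\) by some unary polynomial with range in \(U\). A unary polynomial that maps \(U\) into \(U\), and does not map \(\beta_{|U}\) into \(\alpha\), permutes \(U\).
\item\label{tct:quot} If \(\delta\le\alpha\), then \(\alpha/\delta\prec\beta/\delta\) has the same type as \(\alpha\prec\beta\), and has \(U/\delta\) as a minimal set.
\item The type is 1 iff \(\beta\) is strongly abelian over \(\alpha\). It is 1 or 2 iff \(\beta\) is abelian over \(\alpha\).
\item\label{tct:chain} A congruence is strongly solvable iff it is the top of a chain of congruences, starting at \(\bot\), in which each is strongly abelian over the one before.
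\item\label{tct:rad} There is a largest solvable congruence \(\Rad{\alg A}\), and a largest strongly solvable congruence \(\sigma=\SSRad{\alg A}\). No cover \(\sigma\prec\delta\) has type 1. For any congruence \(\gamma\), all covers between \(\gamma\) and \(\gamma\vee\sigma\) have type 1.
\end{enumerate}
\end{fact}

The next lemma is standard (compare \cite[Theorem 5.6]{HM}). Since both interpretations depend on it, we include a proof.

\begin{lemma}\label{lem:unary}
Let \(\alpha\prectype1\beta\) in a finite algebra, let \(t\) be a polynomial with range in an \((\alpha,\beta)\)-minimal set \(U\), and let \(C_1,\dots,C_k\) be \(\beta\)-classes. Modulo \(\alpha\), the restriction of \(t\) to \(C_1\times\dots\times C_k\) depends on at most one variable.
\end{lemma}

\begin{proof}
We may assume \(\alpha=\bot\). Suppose the restriction depends on its first two variables. As \(\beta\) is abelian, whether a given change in one variable alters the value does not depend on the other variables. Choose \(c_j\in C_j\), and distinct \(u\equiv_\beta v\) in \(U\); the pair \(\pair uv\) generates \(\beta\). By Fact \ref{fact:sep} there are polynomials \(f_1,f_2\), mapping \(u/\beta\) into \(C_1,C_2\) respectively, such that \(h(x,y)=t(f_1(x),f_2(y),c_3,\dots,c_k)\) satisfies
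\[ h(v,v)\ne h(u,v)\ne h(u,u). \]
Then \(x\mapsto h(x,v)\) permutes \(U\), and so maps \(\beta_{|U}\)-classes onto \(\beta_{|U}\)-classes. Hence \(h(x,v)=h(u,u)\) for some \(x\equiv_\beta u\). The strong term condition gives \(h(u,v)=h(u,u)\), a contradiction.
\end{proof}

A \emph{Malcev polynomial} for a set \(U\) is a polynomial \(m\) with range in \(U\) such that \(m(x,y,y)=x=m(y,y,x)\) on \(U\). \emph{A strongly solvable congruence is trivial on any such set.} Indeed, if \(\beta\) is strongly abelian over \(\gamma\) and \(u\equiv_\beta v\) in \(U\), then \(m(u,u,v)=m(v,v,v)\) gives \(u=m(u,v,v)\equiv_\gamma m(v,v,v)=v\).

\begin{fact}\label{fact:FD}
The following hold in the finite members of \(\var V\).
\begin{enumerate}
\item\label{fd:types} Only types 1, 2 and 3 occur.
\item\label{fd:malcev} Every minimal set of type 2 or 3 has a Malcev polynomial. One of type 3 has two elements, and every operation on it is the restriction of a polynomial.
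\item\label{fd:SI} If \(\alg S\) is subdirectly irreducible with monolith of type 1, then \(\alg S\) has no cover of type 2, and all covers above \(\SSRad{\alg S}\) have type 3.
\end{enumerate}
\end{fact}

\begin{proof}
Part \eqref{fd:types} is \cite[Theorem 11.1]{HM}. Valeriote and Willard \cite{VW} showed that minimal sets of types 2 and 3 have empty tails, which gives \eqref{fd:malcev} by \cite[Chapter 4]{HM}.

Part \eqref{fd:SI} comes from the transfer principles of \cite{VW} and \cite{Val}: if \(\alpha\prectype i\beta\prectype j\gamma\) with \(j\in\{1,2\}\) and \(i\ne j\), then \(\alpha\prectype j\delta\le\gamma\) for some \(\delta\). Applied repeatedly, they would move a cover of type 2 down until it began at \(\bot\), and a cover of type 1 above \(\SSRad{\alg S}\) down until it began at \(\SSRad{\alg S}\). Neither is possible.
\end{proof}

\subsection{Subpowers and interpretations}

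Graphs are finite and simple, and edges are two-element sets. We use the classical criterion for undecidability (see \cite{ELTT} and \cite[Section V.5]{BS}): a variety is not finitely decidable if fixed formulas, with parameters, interpret every graph with at least five vertices in some finite member of it. Vertices may be represented by tuples modulo a definable equivalence relation.

The coordinates of \(\pt x\in A^I\) are written \(x^i\). For \(X\subseteq I\), let \([a,b]_X\) be the point with value \(b\) on \(X\) and \(a\) elsewhere. We identify \(a\in A\) with the corresponding constant point, and call \(\alg D\le\alg A^I\) \emph{diagonal} if it contains all of these. Polynomials of \(\alg A\) then act coordinatewise on \(\alg D\), and are definable with the constant points as parameters. No other parameters will be needed.

Call a congruence \(\sigma\) of a finite algebra \emph{closed} if it is an intersection of kernels of unary polynomials. In that case one finite conjunction of equations \(f(\pt x)=f(\pt y)\) defines coordinatewise congruence modulo \(\sigma\) in every diagonal subpower. The following is a variant of \cite[Lemma 3.2]{MS}.

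\begin{lemma}\label{lem:closed}
If \(\alg A\in\var V\) is finite, then \(\SSRad{\alg A}\) is closed. If moreover \(\alg A\) is subdirectly irreducible with monolith of type 1, then so is every congruence above \(\SSRad{\alg A}\).
\end{lemma}

\begin{proof}
Let \(\sigma\) be the congruence in question, and let \(\bar\sigma\) be the intersection of those kernels of unary polynomials that contain \(\sigma\). This equivalence relation is preserved by unary polynomials, so it is a congruence. Suppose \(\sigma\prec\delta\le\bar\sigma\), and let \(U=e(A)\) be \((\sigma,\delta)\)-minimal. Then \(\sigma\) is trivial on \(U\): in the first case because \(U\) has a Malcev polynomial, and in the second because \(|U|=2\). So \(\sigma\subseteq\ker e\), whence \(\delta\subseteq\ker e\). But \(\delta\) is not trivial on \(U\).
\end{proof}

\subsection{The main results}

Like \cite{MS}, we start from two earlier theorems on the centralizer of a monolith.

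\begin{thm}\label{thm:old}
Let \(\alg S\in\var V\) be finite and subdirectly irreducible, and let \(\zeta\) be the centralizer of its monolith.
\begin{enumerate}
\item\label{old:1} \textup{(Idziak and Valeriote \cite[Theorem 4]{IV})} If the monolith has type 1, then \(\zeta\) is strongly solvable.
\item\label{old:2} \textup{(Idziak \cite{Idziak})} If the monolith has type 2, then \(\zeta\) is abelian.
\end{enumerate}
\end{thm}

Part \eqref{old:2} belongs to the modular theory, and we quote it in the same generality as \cite{MS} does. (Such an \(\alg S\) generates a modular variety once its elements are named, and interpretations tolerate these parameters.) It is used only in Lemma \ref{lem:type2}.

We shall prove all three main theorems of McKenzie and Smedberg, keeping their lettering.

\begin{MainThm}\label{thm:A}
In a finite subdirectly irreducible \(\alg S\in\var V\), each congruence lies either above or below \(\SSRad{\alg S}\).
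\end{MainThm}

\begin{MainThm}\label{thm:B}
In a finite subdirectly irreducible \(\alg S\in\var V\) with monolith of type 1, the centralizer of the monolith, \(\SSRad{\alg S}\) and \(\Rad{\alg S}\) are one and the same congruence, and it is strongly abelian.
\end{MainThm}

\begin{MainThm}\label{thm:C}
Every finitely generated, finitely decidable variety has a finite residual bound. Consequently its members are residually finite.
\end{MainThm}

In our treatment Theorem \ref{thm:A} is a by-product, and is not needed for the other two.

\section{Two interpretations, and comparability of the radical}\label{sec:interp}

The first lemma takes the place of \cite[Lemmas 3.1, 3.5 and 3.6]{MS}. From the last of these we borrow the device of choosing an equalizer set to be maximal.

\begin{lemma}\label{lem:top}
Let \(\alg A\in\var V\) be finite, and let \(\delta\le\sigma\) be congruences such that \(\sigma\) is closed and \(\TC\delta\sigma\bot\) fails. Then there is a congruence \(\tau\le\sigma\) with \(\delta\not\le\tau\) for which no \(\theta\) satisfies \(\tau\le\theta\prectype1\sigma\).
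\end{lemma}

\begin{proof}
There are a polynomial \(t\) and a pair \(\pair ab\in\delta\) such that at least one of the sets
\[ E(\vec c,\vec d)=\{x\in A: t(x,\vec c)=t(x,\vec d)\}\qquad(\vec c\equiv_\sigma\vec d) \]
contains \(a\) but not \(b\). Among those that do, fix \(E=E(\vec c,\vec d)\) maximal under inclusion. Put
\[ \tau=\{\pair xy\in\sigma: f(x)\in E\Leftrightarrow f(y)\in E\text{ for all unary polynomials }f\}. \]
This is a congruence, and it omits \(\pair ab\). Assuming \(\tau\le\theta\prectype1\sigma\), we shall interpret graphs in the finite members of \(\var V\).

Take a graph with vertex set \(I\), where \(|I|\ge5\). Let \(\alg D\le\alg A^I\) be generated by the points
\[ [x,y]_X\qquad(x\equiv_\sigma y,\ X\text{ a singleton or an edge}). \]
Then \(\alg D\) is diagonal, and each of its points is constant modulo \(\sigma\). For \(i\in I\) put \(H_i=\{\pt x\in D:x^i\in E\}\). If \(i\ne j\), then \([a,b]_{\{j\}}\in H_i\setminus H_j\), so these sets are pairwise incomparable.

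\begin{claim}
The family \(\{H_i:i\in I\}\) is definable, uniformly in the graph.
\end{claim}

For tuples \(\vec{\pt y},\vec{\pt z}\) from \(D\) that are coordinatewise \(\sigma\)-related, consider
\[ Z=\{\pt x\in D:t(\pt x,\vec{\pt y})=t(\pt x,\vec{\pt z})\}
    =\{\pt x\in D:x^i\in E(\vec y^{\,i},\vec z^{\,i})\text{ for all }i\}. \]
Call such a set \emph{admissible} if it contains every constant from \(E\) but not the constant \(b\). Because \(\sigma\) is closed, the admissible sets form a definable family. Each \(H_i\) is admissible: let \(\vec{\pt y}\) be \(\vec c\) everywhere, and let \(\vec{\pt z}\) be \(\vec d\) at \(i\) and \(\vec c\) elsewhere. Conversely, if \(Z\) is admissible, then every \(E(\vec y^{\,i},\vec z^{\,i})\) includes \(E\), and one of them omits \(b\). By maximality that one equals \(E\), so \(Z\subseteq H_i\) for some \(i\). The \(H_i\) are therefore exactly the maximal admissible sets, which proves the claim.

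We represent the vertex \(i\) by the tuples \(\vec{\pt y},\vec{\pt z}\) that define \(H_i\). For \(w\in A\), we have \(x^i\equiv_\tau w\) iff \(\pt x\) is \(\sigma\)-related to the constant \(w\) and
\[ f(\pt x)\in H_i\iff f(w)\in H_i \]
for each of the finitely many unary polynomials \(f\) of \(\alg A\). Since \(\theta\)-classes are unions of \(\tau\)-classes, \(x^i\equiv_\theta w\) is also a definable relation between \(\pt x\) and \(i\).

Now fix a \((\theta,\sigma)\)-minimal set \(U=e(A)\) and a pair \(\pair uv\in\sigma_{|U}\setminus\theta\). By the last paragraph, the next claim defines the edges and finishes the proof.

\begin{claim}
Distinct vertices \(i,j\) are adjacent iff, for some \(\pt x\in D\), the point \(e(\pt x)\) is coordinatewise \(\theta\)-related to \([u,v]_{\{i,j\}}\).
\end{claim}

If they are adjacent, take \(\pt x=[u,v]_{\{i,j\}}\). For the converse, note that \(e(\pt x)\) is the value of a polynomial with range in \(U\) at the generators, and that each generator has all its coordinates in one \(\sigma\)-class. By Lemma \ref{lem:unary}, at most one generator matters modulo \(\theta\). So for some singleton or edge \(X\), the point \(e(\pt x)\) is constant modulo \(\theta\) on \(X\) and on \(I\setminus X\). Hence \(\{i,j\}\) is one of these two sets, and it must be \(X\) because \(|I\setminus X|\ge3\).
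\end{proof}

The second lemma shows that a boolean minimal set which fails to centralize a unary atom can be used to select between two variables. As in \cite[Lemma 2.6]{MS}, vertices will be the atoms of a boolean algebra, with several coordinates for each vertex. Using many coordinates lets us recognize the edges by counting.

\begin{lemma}\label{lem:select}
Let \(\alg A\in\var V\) be finite, let \(\bot\prectype1\mu\), let \(U\) be \((\bot,\mu)\)-minimal, and let \(a\equiv_\mu b\) be distinct. Let \(K=\{0,1\}\) be a minimal set of type 3 such that \(\pair01\) is not in the centralizer of \(\mu\). Then some polynomial \(q\) with range in \(U\) satisfies
\begin{equation}\label{eq:select}
\begin{aligned}
 q(0,a,a)&=q(0,a,b)\ne q(0,b,b),\\
 q(1,a,a)&\ne q(1,a,b)=q(1,b,b).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Since a polynomial interchanges \(0\) and \(1\), there are a polynomial \(p\) and tuples \(\vec c\equiv_\mu\vec d\) with
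\[ p(0,\vec c)=p(0,\vec d)\qquad\text{but}\qquad p(1,\vec c)\ne p(1,\vec d). \]
By Fact \ref{fact:TCT}\eqref{tct:min} we may take \(p\) to have range in \(U\). Fix \(\ell\) with \(2^\ell>2|A|^3\). Assuming that no \(q\) exists, we again interpret graphs.

Given a graph with vertex set \(V\), let \(I=V\times\{1,\dots,\ell\}\). For \(X\subseteq V\) write \(\widehat X=X\times\{1,\dots,\ell\}\), and call \(\widehat{\{v\}}\) the \emph{row} of \(v\). Let \(\alg D\le\alg A^I\) be generated by the constants, the points \(\pt k_X=[0,1]_{\widehat X}\) for \(X\subseteq V\), and the \emph{edge generators}
\[ [x,y]_Y\qquad(x\equiv_\mu y,\ Y\subseteq\widehat X\text{ for some edge }X). \]
Every point of \(D\) is constant modulo \(\mu\) on each row, and \(\mu\) is trivial on \(K\). So \(D\cap K^I\) consists of the \(\pt k_X\) alone. It is the range of a polynomial, and its boolean operations are given by polynomials. Thus the boolean algebra of subsets of \(V\) is definable, and we take its atoms as the vertices.

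\begin{claim}\label{cl:rows}
Each \(\pt x\in D\cap U^I\) takes at most two values on any row. If distinct vertices \(v,w\) are not adjacent, then \(\pt x\) is constant on at least one of their rows.
\end{claim}

Write \(\pt x=s(\vec{\pt k},\pt g_1,\dots,\pt g_r)\), where \(s\) is a polynomial with range in \(U\), the tuple \(\vec{\pt k}\) lists the \(\pt k_X\), and the \(\pt g_j\) are the edge generators. Let \(C_j\) be the \(\mu\)-class containing the coordinates of \(\pt g_j\). On the row of \(v\), the tuple \(\vec{\pt k}\) has a constant value \(\vec k^{\,v}\). By Lemma \ref{lem:unary}, \(s(\vec k^{\,v},\vec y)\) depends on at most one variable on \(C_1\times\dots\times C_r\). This gives the first statement.

Suppose \(\pt x\) is constant on neither row. Then on \(C_1\times\dots\times C_r\) we have
\[ s(\vec k^{\,v},\vec y)=\varphi(y_j),\qquad s(\vec k^{\,w},\vec y)=\psi(y_{j'}), \]
where \(\varphi\) and \(\psi\) are nonconstant, \(\pt g_j\) is nonconstant on the row of \(v\), and \(\pt g_{j'}\) is nonconstant on the row of \(w\). As \(\{v,w\}\) is not an edge, \(j\ne j'\); say \(j=1\) and \(j'=2\). By Fact \ref{fact:sep} there are polynomials \(f_1,f_2\), mapping \(a/\mu\) into \(C_1,C_2\), such that both \(\varphi f_1\) and \(\psi f_2\) separate \(a\) from \(b\). Choose a tuple \(\vec h\) of unary polynomials with \(\vec h(0)=\vec k^{\,v}\) and \(\vec h(1)=\vec k^{\,w}\), and elements \(u_i\in C_i\). Then
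\[ q(z,x,y)=s(\vec h(z),f_1(x),f_2(y),u_3,\dots,u_r) \]
satisfies \eqref{eq:select}, contrary to our assumption. The claim is proved.

For a two-element set \(X\subseteq V\), consider the set
\[ W_X=\{p(1,\vec{\pt y}):\vec{\pt y}\text{ is a tuple from }D\text{ and }
   p(\pt k_{V\setminus X},\vec{\pt y})=p(\pt k_{V\setminus X},\vec c)\}, \]
which is definable from \(\pt k_X\). Its members lie in \(D\cap U^I\) and take the value \(p(1,\vec c)\) outside \(\widehat X\). If \(X\) is not an edge, Claim \ref{cl:rows} therefore gives
\[ |W_X|\le 2\cdot|A|\cdot|A|^2\,2^\ell<4^\ell. \]
If \(X\) is an edge, then for any \(Y\subseteq\widehat X\) we may let \(\vec{\pt y}\) be \(\vec d\) on \(Y\) and \(\vec c\) elsewhere, and this yields \(4^\ell\) distinct members of \(W_X\). Since \(\ell\) does not depend on the graph, the condition \(|W_X|\ge4^\ell\) is a first-order definition of the edges.
\end{proof}

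The polynomial \(q\) is useful because it can be lifted through a homomorphism.

\begin{lemma}\label{lem:lift}
Let \(\alg B\in\var V\) be finite, and let \(\alg S=\alg B/\pi\) be subdirectly irreducible with monolith \(\pi^*/\pi\) of type 1. Suppose \(\TC\gamma\eta\lambda\) holds in \(\alg B\), where \(\gamma\le\pi^*\), \(\gamma\not\le\pi\) and \(\lambda\le\pi\). Then \((\eta\vee\pi)/\pi\) is strongly solvable.
\end{lemma}

\begin{proof}
Suppose not. By Fact \ref{fact:FD}, some cover below \((\eta\vee\pi)/\pi\) has type 3; let \(K=\{0,1\}\subseteq S\) be a minimal set for it. Strongly solvable congruences are trivial on \(K\), so by Theorem \ref{thm:old}\eqref{old:1} the pair \(\pair01\) is not in the centralizer of the monolith. The elements \(0\) and \(1\) are joined by a chain of images of \(\eta\)-pairs. Applying an idempotent polynomial with range \(K\) to this chain shows that \(\pair01\) is itself the image of some \(\pair{k_0}{k_1}\in\eta\).

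Let \(U=e(B)\) be \((\pi,\pi^*)\)-minimal. By Fact \ref{fact:TCT}\eqref{tct:min} there is a pair \(\pair ab\in\gamma_{|U}\setminus\pi\). Apply Lemma \ref{lem:select} in \(\alg S\) to \(U/\pi\), \(a/\pi\), \(b/\pi\) and \(K\). Lift the resulting polynomial to \(\alg B\) and compose it with \(e\). We obtain a polynomial \(q\) with range in \(U\) that satisfies \eqref{eq:select} modulo \(\pi\), with \(k_0,k_1\) in place of \(0,1\).

Put \(g_z(x)=q(z,x,x)\). Neither \(g_{k_0}\) nor \(g_{k_1}\) maps \(\pair ab\) into \(\pi\), so both permute \(U\). With \(M=|U|!\), define the polynomial
\[ r(y,z)=g_z^{M-1}(q(z,a,y)). \]
Then \(r(a,k_0)=a=r(a,k_1)\), so \(\TC\gamma\eta\lambda\) gives \(r(b,k_0)\equiv_\pi r(b,k_1)\). But by \eqref{eq:select},
\[ r(b,k_0)\equiv_\pi g_{k_0}^M(a)=a\qquad\text{and}\qquad r(b,k_1)\equiv_\pi g_{k_1}^M(b)=b. \]
This contradicts \(\pair ab\notin\pi\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
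If the monolith \(\mu\) is not of type 1, then \(\SSRad{\alg S}=\bot\). Otherwise, let \(\beta\not\le\SSRad{\alg S}\), and put \(\sigma=\beta\vee\SSRad{\alg S}\). This congruence is closed, by Lemma \ref{lem:closed}. It is not strongly solvable, so \(\TC\mu\sigma\bot\) fails, by Lemma \ref{lem:lift} with \(\pi=\bot\). Apply Lemma \ref{lem:top} with \(\delta=\mu\). The congruence \(\tau\) must be \(\bot\), so no cover \(\theta\prec\sigma\) has type 1. By Fact \ref{fact:TCT}\eqref{tct:rad} this forces \(\beta=\sigma\), that is, \(\beta\ge\SSRad{\alg S}\).
\end{proof}

\section{Strongly solvable congruences are strongly abelian}\label{sec:SA}

No further interpretations are needed; the rest of the paper is algebra.

\begin{lemma}\label{lem:abelian}
Every strongly solvable congruence of a finite \(\alg A\in\var V\) is abelian.
\end{lemma}

\begin{proof}
It is enough to treat \(\sigma=\SSRad{\alg A}\), which is closed. If it were not abelian, Lemma \ref{lem:top} with \(\delta=\sigma\) would give \(\tau<\sigma\), and any cover \(\theta\prec\sigma\) with \(\tau\le\theta\) would have type different from 1.
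\end{proof}

To pass from abelian to strongly abelian, we apply this to a quotient of a subalgebra of \(\alg A^2\). That is also the strategy of \cite[Lemma 3.8]{MS}; compare \cite[Lemma 3.6]{KKS}.

\begin{prop}\label{prop:SA}
Every strongly solvable congruence \(\sigma\) of a finite \(\alg A\in\var V\) is strongly abelian.
\end{prop}

\begin{proof}
We use induction on \(|A|\), and may assume \(\sigma\ne\bot\). Choose \(\bot\prec\mu\le\sigma\) and a \((\bot,\mu)\)-minimal set \(U=e(A)\). For \(\alpha,\beta\in\{\mu,\sigma\}\), let \(P(\alpha,\beta)\) be the following statement.
\begin{quote}
Let \(t\) be a polynomial with range in \(U\), and let \(\vec a\equiv_\alpha\vec a'\) and \(\vec b\equiv_\beta\vec b'\). If \(t(\vec a,\vec b)\) is \(\mu\)-related to both \(t(\vec a',\vec b)\) and \(t(\vec a,\vec b')\), then it equals one of them.
\end{quote}
This is symmetric in \(\alpha\) and \(\beta\), and \(P(\mu,\mu)\) holds by Lemma \ref{lem:unary}.

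\begin{claim}
\(P(\alpha,\mu)\) implies \(P(\alpha,\sigma)\).
\end{claim}

Let \(\alg R\le\alg A^2\) have universe \(\alpha\). Let \(\Delta\) be the congruence of \(\alg R\) generated by identifying \(\pair xx\) with \(\pair yy\) whenever \(x\equiv_\mu y\).

We first show that if \(\pair uv\in\mu_{|U}\) and \(u\ne v\), then \(\pair uv\) is \(\Delta\)-related to no other member of \(R\cap U^2\). Otherwise, apply \(e\) to a chain of polynomial images of generating pairs joining the two. Some link of the resulting chain leads from
\[ \pair uv=\pair{s(\vec c,x)}{s(\vec c\,',x)}\qquad\text{to}\qquad
   \pair{s(\vec c,y)}{s(\vec c\,',y)}\ne\pair uv, \]
where \(s\) is a polynomial with range in \(U\), \(\vec c\equiv_\alpha\vec c\,'\) and \(x\equiv_\mu y\). But since \(u\ne v\), two applications of \(P(\alpha,\mu)\) give \(s(\vec c,y)=u\) and \(s(\vec c\,',y)=v\).

Let \(\sigma_2\) be the congruence of \(\alg R\) given by \(\sigma\) in both coordinates. It contains \(\Delta\), and it is strongly solvable by Fact \ref{fact:TCT}\eqref{tct:chain}, since the strong term condition can be checked coordinatewise. By Lemma \ref{lem:abelian} applied to \(\alg R/\Delta\), it is abelian over \(\Delta\).

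Now take \(t\) and tuples as in the hypothesis of \(P(\alpha,\sigma)\). By the definition of \(\Delta\),
\[ \pair{t(\vec a,\vec b)}{t(\vec a,\vec b)}\equiv_\Delta\pair{t(\vec a,\vec b')}{t(\vec a,\vec b')}. \]
The term condition lets us replace the arguments \(\pair{a_j}{a_j}\) by \(\pair{a_j}{a_j'}\), which gives
\[ \pair{t(\vec a,\vec b)}{t(\vec a',\vec b)}\equiv_\Delta\pair{t(\vec a,\vec b')}{t(\vec a',\vec b')}. \]
If \(t(\vec a,\vec b)\ne t(\vec a',\vec b)\), then these two pairs are equal by what we showed first, so \(t(\vec a,\vec b)=t(\vec a,\vec b')\). This proves the claim.

From \(P(\mu,\mu)\) we get \(P(\mu,\sigma)\), which is the same as \(P(\sigma,\mu)\), and from that we get \(P(\sigma,\sigma)\).

Finally, suppose \(t(\vec a,\vec b)=t(\vec a',\vec b')\), with \(\vec a\equiv_\sigma\vec a'\) and \(\vec b\equiv_\sigma\vec b'\). Since \(\sigma\) is abelian, it suffices to show that \(t(\vec a,\vec b)=t(\vec a',\vec b)\). By induction \(\sigma\) is strongly abelian over \(\mu\), so \(t(\vec a',\vec b)\) and \(t(\vec a,\vec b')\) are both \(\mu\)-related to \(t(\vec a,\vec b)\). If \(t(\vec a,\vec b)\ne t(\vec a',\vec b)\), then by Fact \ref{fact:TCT}\eqref{tct:min} we may assume that \(t\) has range in \(U\). Now \(P(\sigma,\sigma)\) gives \(t(\vec a,\vec b')=t(\vec a,\vec b)=t(\vec a',\vec b')\). Changing \(\vec b'\) to \(\vec b\) in the outer terms, as the term condition allows, we obtain \(t(\vec a,\vec b)=t(\vec a',\vec b)\) after all.
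\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:SA}, \(\SSRad{\alg S}\) is strongly abelian. It contains the monolith, and so lies below the centralizer of the monolith. Theorem \ref{thm:old}\eqref{old:1} gives the reverse inclusion. As \(\alg S\) has no cover of type 2, \(\Rad{\alg S}=\SSRad{\alg S}\).
\end{proof}

\section{Bounding the subdirectly irreducible algebras}\label{sec:bound}

Assume from now on that \(\var V\) is finitely generated. Taking the product of the generators, we may suppose it is generated by one algebra \(\alg A\), with \(n\) elements. Let \(\alg S\in\var V\) be finite and subdirectly irreducible, let \(\mu\) be its monolith, and let \(\zeta\) be the centralizer of \(\mu\). We bound first the number of \(\zeta\)-classes and then their size.

For modular varieties, the first bound is the generalized J\'onsson Lemma \cite[Theorem 10.1]{FM}.

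\begin{lemma}\label{lem:index}
The congruence \(\zeta\) has at most \(n\) classes.
\end{lemma}

\begin{proof}
Write \(\alg S=\alg B/\pi\) and \(\mu=\pi^*/\pi\), where \(\alg B\le\alg A^k\) and \(k\) is finite. Let \(\eta_1,\dots,\eta_k\) be the projection kernels. Take the least \(j\) with \(\pi^*\wedge\eta_1\wedge\dots\wedge\eta_j\le\pi\), and put \(\gamma=\pi^*\wedge\eta_1\wedge\dots\wedge\eta_{j-1}\) and \(\eta=\eta_j\). Then
\[ \gamma\vee\pi=\pi^*\qquad\text{and}\qquad\gamma\wedge\eta\le\pi. \]
Since \(\eta\) has at most \(n\) classes, it suffices to show that \((\eta\vee\pi)/\pi\le\zeta\). If \(\mu\) has type 1, this follows from Lemma \ref{lem:lift}, with \(\lambda=\gamma\wedge\eta\), and Theorem \ref{thm:B}.

Otherwise a \((\pi,\pi^*)\)-minimal set \(U\) has a Malcev polynomial \(m\), and we verify \(\TC\eta{\pi^*}\pi\) directly. Suppose that \(a\equiv_\eta b\), that \(\vec c\equiv_{\pi^*}\vec d\), and that
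\[ t(a,\vec c)\equiv_\pi t(a,\vec d)\qquad\text{but}\qquad t(b,\vec c)\not\equiv_\pi t(b,\vec d). \]
We may assume that \(t\) has range in \(U\). The polynomial
\[ h(\vec y)=m\bigl(t(b,\vec y),t(a,\vec y),t(a,\vec c)\bigr) \]
is constant modulo \(\eta\). So it takes \(\gamma\)-related tuples to elements related by \(\gamma\wedge\eta\le\pi\). Since \(\pi^*=\gamma\vee\pi\), it follows that \(h(\vec c)\equiv_\pi h(\vec d)\). But \(h(\vec c)=t(b,\vec c)\) and \(h(\vec d)\equiv_\pi t(b,\vec d)\), a contradiction.
\end{proof}

Fix a representative of each \(\zeta\)-class. Call a unary polynomial of \(\alg S\) \emph{reduced} if it can be written with these representatives as its only constants. There are at most
\[ N=|\alg F_{\var V}(n+1)| \]
reduced polynomials. The next two lemmas adapt the counting arguments of \cite[Section 4]{MS}; the affine one goes back to \cite{FM81}.

\begin{lemma}\label{lem:type2}
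If \(\mu\) has type 2, then every \(\zeta\)-class has at most \(N^N\) elements.
\end{lemma}

\begin{proof}
Let \(U=e(S)\) be \((\bot,\mu)\)-minimal, with Malcev polynomial \(m\). Choose distinct \(0\equiv_\mu a\) in \(U\), and put \(Q=U\cap(0/\zeta)\). This set is closed under \(m\). By Theorem \ref{thm:old}\eqref{old:2}, \(\zeta\) is abelian. As in any abelian Malcev algebra \cite[Chapter 5]{FM}, there is therefore an abelian group structure on \(Q\), with neutral element \(0\), in which \(m(x,y,z)=x-y+z\).

\begin{claim}
If a unary polynomial \(p\) maps a \(\zeta\)-class \(C\) into \(Q\), then for some reduced \(g\) we have \(eg(C)\subseteq Q\), and \(p-eg\) is constant on \(C\).
\end{claim}

Write \(p(x)=t(x,\vec s)\) with \(t\) a term. Let \(\vec r\equiv_\zeta\vec s\) consist of representatives, and put \(g(x)=t(x,\vec r)\). Clearly \(eg(C)\subseteq Q\). For \(x,y\in C\) we have
\[ m(et(y,\vec s),et(y,\vec s),0)=0=m(et(y,\vec r),et(y,\vec r),0). \]
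By the term condition, the outer expressions remain equal when the first \(y\) in each is changed to \(x\). Thus \(p(x)-p(y)=eg(x)-eg(y)\), as claimed.

Apply the claim to the maps \(x\mapsto k\cdot e(x)\) on \(0/\zeta\), for \(0\le k\le N\). Two of them differ by a constant, and evaluation at \(0\) shows that the constant is \(0\). So \(Q\) has exponent at most \(N\). Choose a homomorphism \(\chi\colon Q\to\mathbb C^\times\) with \(\chi(a)\ne1\); it takes at most \(N\) values.

Let \(x\ne y\) lie in a \(\zeta\)-class \(C\). The congruence they generate contains \(\pair0a\). By Fact \ref{fact:sep}, applied to \(\chi\circ e\) on \(0/\zeta\), some polynomial \(p\) maps \(C\) into \(Q\) and has \(\chi(p(x))\ne\chi(p(y))\). By the claim we may take \(p=eg\) with \(g\) reduced. So the points of \(C\) are separated by at most \(N\) functions, each with at most \(N\) values.
\end{proof}

\begin{lemma}\label{lem:type1}
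Let \(L=nN+n\) and \(T=n^L\,|\alg F_{\var V}(L+1)|\). If \(\mu\) has type 1, then every \(\zeta\)-class \(C\) has at most \(2^T\) elements.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:B}, \(\zeta\) is strongly abelian.

\begin{claim}
On \(C\), every unary polynomial agrees with one of the form \(t(x,s_1,\dots,s_L)\), where \(t\) is a term.
\end{claim}

Start from any expression \(t(x,s_1,\dots,s_k)\), put \(C_j=s_j/\zeta\), and regard \(t\) as a function on \(C\times C_1\times\dots\times C_k\). For \(1\le j\le k\), let \(t_j(z)\) be the reduced polynomial obtained by putting \(z\) in place of \(s_j\), and the representative of the appropriate class in every other place. Suppose that \(C_j=C_{j'}\) and \(t_j=t_{j'}\) for some \(j'\ne j\), and let \(r\) represent \(C_j\). Displaying only the places \(j\) and \(j'\), we have \(t(z,r)=t(r,z)\) for all \(z\in C_j\). By the strong term condition, our function does not depend on place \(j\).

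So the places \(j\ge1\) on which it does depend have distinct pairs \(\pair{C_j}{t_j}\), and there are at most \(nN\) of them. Replacing each remaining \(s_j\) by its representative leaves at most \(nN+n\) distinct constants, which proves the claim.

Fix distinct \(c\equiv_\mu d\). By the claim and Fact \ref{fact:sep}, applied to the indicator function of \(c\), the points of \(C\) are separated by the sets
\[ X(t,\vec s)=\{x\in C:t(x,\vec s)=c\}\qquad(t\text{ an }(L+1)\text{-ary term},\ \vec s\in S^L). \]
Suppose \(\vec s\equiv_\zeta\vec s\,'\) and both \(X(t,\vec s)\) and \(X(t,\vec s\,')\) are nonempty. Then \(t(x,\vec s)=c=t(x',\vec s\,')\) for some \(x,x'\in C\). The strong term condition gives \(t(y,\vec s)=t(y,\vec s\,')\) for all \(y\in C\), so the two sets coincide. A nonempty \(X(t,\vec s)\) is thus determined by the term operation \(t\) and the \(\zeta\)-classes of the entries of \(\vec s\). There are at most \(T\) such sets, and so \(|C|\le2^T\).
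\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
A finitely generated variety is locally finite, so all of the above applies to it. Let \(\alg S\) be a finite subdirectly irreducible member. If its monolith has type 3, then the monolith is not abelian, so \(\zeta=\bot\) and \(|S|\le n\) by Lemma \ref{lem:index}. In the other two cases, Lemmas \ref{lem:index}, \ref{lem:type2} and \ref{lem:type1} give
\[ |S|\le n\cdot\max(N^N,2^T). \]
This bound does not depend on \(\alg S\). By Quackenbush's theorem (\cite{Quack}; see \cite[Section V.3]{BS}), a locally finite variety whose finite subdirectly irreducible members have bounded size has no infinite ones. The bound therefore holds for all subdirectly irreducible members. Every algebra in the variety is a subdirect product of these, and hence is residually finite.
\end{proof}

\end{document}
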